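\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Numerical dimension one abundance via jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a smooth complex projective variety with
$\kappa\geq 0$ and $\nu\leq 1$ has a good minimal model, in any dimension.
In particular, we recover the theorem of Liu and Xu that non-vanishing
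implies abundance in numerical dimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and schemes in this paper are defined over $\Cc$.

The Kodaira dimension $\kappa(X)$ of a smooth projective variety is bounded
above by its numerical dimension $\nu(X)$. Abundance asks for equality:

\begin{conj}[Abundance]\label{conj: abundance}
Every smooth projective variety $X$ satisfies $\kappa(X)=\nu(X)$.
\end{conj}

The case $\nu=0$ is due to Nakayama \cite{Nak04}. For threefolds, the case
$\nu=1$ was settled by Miyaoka \cite{Miy88}, and again by Kawamata
\cite[Section 4]{Kaw92}. Liu and Xu \cite{LX25} carried Kawamata's method to
higher dimensions. They proved the conjecture for $\kappa\geq 0$ and
$\nu\leq 1$ under a special termination hypothesis, which holds in dimension
$\leq 5$ and follows from non-vanishing in general.

Much stronger statements have since appeared in preprints. OpenAI has
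announced log abundance in all dimensions \cite{OAI26a}, and Hu, Ji, and Liu
\cite{HJL26} give another proof, based on OpenAI's non-vanishing argument and
an extension theorem of Cao and P\u{a}un (cf.\ \cite{CP26}). We use none of
these results. See Remark \ref{rem: credit} for the ones closest to this paper.

\medskip

\noindent\textbf{Main theorems.} Our purpose is to show that the case
$\nu\leq 1$ has a short direct proof, which needs neither special termination
nor induction on the dimension.

\begin{thm}\label{thm: main}
A smooth projective variety $X$ with $\kappa(X)\geq 0$ and $\nu(X)\leq 1$ has
a good minimal model, and hence satisfies $\kappa(X)=\nu(X)$.
\end{thm}

This is \cite[Theorem 1.2]{LX25} without the bound on the dimension, and
\cite[Theorem 1.6]{LX25} without its conjectural hypothesis. The remaining
main theorem of that paper follows at once:

\begin{cor}[{\cite[Theorem 1.4]{LX25}}]\label{cor: nv}
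Suppose that $\kappa\geq 0$ for all smooth projective $d$-folds with
pseudo-effective canonical divisor. If $X$ is smooth and projective,
$\dim X\leq d$, and $\nu(X)\leq 1$, then $X$ has a good minimal model or a
Mori fiber space.
\end{cor}

The central argument applies to log canonical (lc) pairs with real
coefficients. A pair $(X,B)$ is called \emph{effective} if $K_X+B$ is
$\Rr$-linearly equivalent to an effective $\Rr$-divisor.

\begin{thm}\label{thm: nef}
If $(X,B)$ is an effective projective lc pair, $K_X+B$ is nef, and
$\kappa_\sigma(K_X+B)\leq 1$, then $K_X+B$ is semi-ample.
\end{thm}

Here is the idea. Write $K_X+B\sim_{\Qq}D\geq 0$ and let $F$ be a connected
component of $D$. The proof in \cite{LX25} modifies the pair repeatedly until
one prime component of $D$ is disjoint from the rest of the boundary, and then
passes to a cover of an analytic neighborhood of that component. We allow $F$
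to be reducible and non-reduced and to meet the rest of $B$, and we filter its
infinitesimal neighborhoods by the multiplier-type subschemes of $(X,B+tF)$.
There are three points.
\begin{itemize}
\item[(i)] At a jumping number $t$, sections of any line bundle
$L\sim_{\Qq}K_X+B+tF$ extend from one subscheme to the next. The bundle $L$
only has to exist on the larger subscheme (Lemma \ref{lem: jumps}).
\item[(ii)] Near $F$ we have $K_X+B+tF\sim_{\Qq}(1+t)F$. If $F$ is torsion on
one subscheme, then divisibility in the Picard group lets us choose $L$ to be
trivial there, and (i) makes $F$ torsion on the next. Gongyo's theorem
\cite{Gon13} starts this induction, and it follows that $F$ is semi-ample.
\item[(iii)] For Theorem \ref{thm: main}, the only termination needed beyond
\cite{BCHM10} is the classical termination of terminal flips in codimension
two (Section \ref{sec: mm}).
\end{itemize}

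For lc pairs that are not minimal, we recover the technical theorem of Liu and
Xu under the same hypothesis as theirs:

\begin{thm}[{\cite[Theorem 4.1]{LX25}}]\label{thm: lc}
If Conjecture \ref{conj: st} holds in dimension $d$, then every effective
projective lc pair $(X,B)$ of dimension $d$ with
$\kappa_\sigma(K_X+B)\leq 1$ has a good minimal model.
\end{thm}

\begin{conj}[{Special termination, \cite[Conjecture 1.7]{LX25}}]\label{conj: st}
Every effective projective $\Qq$-factorial dlt pair $(X,B)$ admits a
$(K_X+B)$-MMP which terminates near the birational transform of
$\lfloor B\rfloor$.
\end{conj}

\section{Preliminaries}

Our terminology follows \cite{KM98,BCHM10}. Minimal models do not extract
divisors, and a minimal model is \emph{good} if its log canonical divisor is
semi-ample. The main theorems are clear for curves, so we assume throughout
that $d:=\dim X\geq 2$.

\subsection{Divisors and Iitaka dimensions}\label{subsec: kappa}

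For a pseudo-effective $\Rr$-Cartier divisor $D$ on a normal projective
variety $X$, the number $\kappa_\sigma(D)$ is the largest integer $k$ such that
$\limsup_m h^0(X,\lfloor mD\rfloor+A)/m^k>0$ for some Cartier divisor $A$. For
other $D$ it is $-\infty$. We put $\nu(X):=\kappa_\sigma(K_X)$. We use the
following standard facts (\cite[Chapter V]{Nak04}, \cite[Section 2]{HH20}).
\begin{itemize}
\item $\kappa_\sigma$ does not decrease when an effective divisor is added. It
is preserved by $\Rr$-linear equivalence, by positive scaling, by the steps of
a $D$-MMP, and by $D\mapsto g^*D+E$, where $g$ is birational and $E\geq 0$ is
$g$-exceptional.
\item If $D$ is nef and $H$ is ample, then $\kappa_\sigma(D)\leq 1$ if and
only if $D^2\cdot H^{d-2}=0$.
\end{itemize}

Effective Cartier divisors are also regarded as schemes. Let $Z\subset X$ be a
closed subscheme, $L$ a line bundle on $Z$, and $N$ a $\Qq$-Cartier
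$\Qq$-divisor on $X$. We write $L\sim_{\Qq}N|_Z$ if
$L^{m}\cong\Oo_X(mN)|_Z$ for sufficiently divisible $m>0$. We say that $N$ is
\emph{torsion on $Z$} if $\Oo_Z\sim_{\Qq}N|_Z$.

For any projective scheme $Z$, reduced or not, the numerically trivial line
bundles on $Z$ form a commutative algebraic group $\Pic^\tau(Z)$ of finite
type \cite[Section 9.6]{Kle05}.

\subsection{Dlt models}

\begin{lem}\label{lem: dlt}
Let $(X,B)$ be a projective lc pair and $F\geq 0$ an $\Rr$-Cartier divisor.
There is a $\Qq$-factorial dlt modification $h\colon(X',B')\to(X,B)$ such that
every lc center of $(X',B')$ contained in $\Supp h^*F$ lies in a common
component of $\lfloor B'\rfloor$ and $h^*F$.
\end{lem}

\begin{proof}
Let $g\colon W\to X$ be a log resolution of $(X,B+F)$. A
$(K_W+g^{-1}_*B+\Exc(g))$-MMP over $X$ with scaling of an ample divisor ends
with a $\Qq$-factorial dlt modification $(X',B')$ \cite[Theorem 3.4]{Bir12}.
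Let $V$ be an lc center of $(X',B')$. Discrepancies strictly increase over the
exceptional locus of each step \cite[Lemma 3.38]{KM98}, so
$X'\dashrightarrow W$ is an isomorphism at the generic point of $V$. At that
point $B'+h^*F$ has simple normal crossing (snc) support, and $V$ is an
intersection of components of $\lfloor B'\rfloor$. No other component of
$B'+h^*F$ can therefore contain $V$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.5]{Gon13}}]\label{thm: gongyo}
If $(S,B_S)$ is a projective semi-log canonical pair with rational
coefficients and $K_S+B_S\equiv 0$, then $K_S+B_S\sim_{\Qq}0$.
\end{thm}

We apply this when $(X,B)$ is $\Qq$-factorial dlt and $S$ is a sum of
components of $\lfloor B\rfloor$. In that case adjunction
$K_S+B_S=(K_X+B)|_S$ defines a semi-log canonical pair
(\cite[Corollary 5.25]{KM98}, \cite[16.9]{Kol+92}).

\subsection{Hodge theory}

We need two standard facts about snc pairs. The \emph{strata} of an snc pair
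$(W,C)$ are $W$ and the irreducible components of the intersections of
components of $\lfloor C\rfloor$.

\begin{thm}[{\cite[Theorem 6.3(i)]{Fuj11}}]\label{thm: tf}
Let $g\colon W\to X$ be a projective morphism from a smooth variety, $C$ a
boundary on $W$ with snc support, and $N$ a Cartier divisor such that
$N-(K_W+C)$ is $g$-semi-ample. Then the support of any nonzero coherent
subsheaf of $R^qg_*\Oo_W(N)$ contains the image of a stratum of $(W,C)$.
\end{thm}

\begin{lem}[{cf.\ \cite[Section 4]{Fuj17}}]\label{lem: hodge}
Let $W$ be a smooth projective variety and $T+C$ a rational boundary with snc
support, where $T$ is reduced and $C\geq 0$. Let $M$ be a line bundle on $T$
with an isomorphism $M^m\cong\Oo_W(-mC)|_T$, where $m\geq 2$ and $mC$ is
integral. Let $j\colon T\setminus\Supp C\to T$ be the inclusion, and let
$\mathbb L$ be the local system on $T\setminus\Supp C$ spanned by the local
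holomorphic sections $e$ of $M$ with $e^m=1$. Then
$$H^q(T,j_!\mathbb L)\longrightarrow H^q(T,M)$$
is surjective for all $q$.
\end{lem}

\begin{proof}
This is shown in the proof of \cite[Theorem 1.1]{Fuj17}; we recall the
argument. Put $N:=M(\lfloor C\rfloor)$, and consider
$$\pi\colon T':=\Spec_T\bigoplus_{i=0}^{m-1}N^i(\lfloor i\{C\}\rfloor)
\longrightarrow T,\qquad \Xi:=\pi^*(\lfloor C\rfloor|_T).$$
Both $T'$ and $\Xi$ are locally finite quotients of snc varieties, hence Du
Bois. So $H^q_c(T'\setminus\Xi,\Cc)\to H^q(T',\Oo_{T'}(-\Xi))$ is surjective
\cite[Theorem 3.2 and Proposition 3.5]{Fuj17}. Push forward to $T$ and take the
eigensheaves with $i=1$. The coherent one is $N(-\lfloor C\rfloor)=M$. The
constructible one is $\mathbb L$ away from $\Supp C$. Its stalks vanish on
$\lfloor C\rfloor$ by construction, and on $\Supp\{C\}$ because the local
monodromy there is nontrivial. Hence it is $j_!\mathbb L$.
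\end{proof}

\subsection{Numerical dimension one}

\begin{lem}\label{lem: num}
Let $D=\sum a_jD_j$ be an $\Rr$-Cartier divisor on a normal projective variety
$X$, with $D_j$ prime and $a_j>0$, and let $H$ be ample. Suppose that each
$D|_{D_j}$ is pseudo-effective and that $D^2\cdot H^{d-2}\leq 0$. Then
$D\cdot\gamma=0$ for every curve $\gamma\subset\Supp D$. In particular, $D$ is
nef.
\end{lem}

\begin{proof}
The numbers $a_j\,D\cdot D_j\cdot H^{d-2}$ are non-negative and add up to
$D^2\cdot H^{d-2}$, so they all vanish. On a projective variety, a
pseudo-effective divisor class of degree zero with respect to an ample divisor
is numerically trivial. Thus $D|_{D_j}\equiv 0$ for all $j$. Since $D$ is
effective, it is non-negative on the curves not contained in $\Supp D$.
\end{proof}

\section{A special case}\label{sec: special}

This section contains the heart of the argument, namely the proof of the
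following statement.

\begin{thm}\label{thm: special}
Let $(X,B)$ be a projective lc pair with $K_X+B\sim_{\Rr}D\geq 0$. If
$D\cdot\gamma=0$ for every curve $\gamma\subset\Supp D$, then $D$ is
semi-ample.
\end{thm}

We first extend sections between divisors on a smooth variety (Lemma
\ref{lem: snc}), and then push the result down to $X$ (Lemma \ref{lem: jumps}).
In both lemmas, $L$ is not assumed to come from the ambient variety.

\begin{lem}\label{lem: snc}
Let $W$, $T$, and $C$ be as in Lemma \ref{lem: hodge}. Let $G\geq 0$ be an
integral divisor with $\Supp G\subset\Supp(T+C)$, and put $A:=G+T$. If $L$ is
a line bundle on $A$ with $L\sim_{\Qq}(K_W+A+C)|_A$, then
$H^0(A,L)\to H^0(G,L|_G)$ is surjective.
\end{lem}

\begin{proof}
Put $M:=\omega_A\otimes L^{-1}$ and fix an isomorphism
$M^m\cong\Oo_W(-mC)|_A$ with $m\geq 2$. It trivializes $M^m$ on
$U:=A\setminus\Supp C$. As a topological space, $U$ equals
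$T\setminus\Supp C$. A unit in an analytic local ring, reduced or not, has an
$m$-th root, which is unique up to a complex root of unity. So the local
holomorphic sections $e$ of $M|_U$ with $e^m=1$ span a local system, and
restriction to $T$ identifies it with the local system $\mathbb L$ attached to
$M|_T$. Therefore $j_!\mathbb L\to M|_T$ factors through $M$. By Lemma
\ref{lem: hodge} and GAGA,
$$H^q(A,M)\longrightarrow H^q(T,M|_T)$$
is surjective for all $q$. For $q=\dim W-2$, Serre duality on the Gorenstein
scheme $A$ shows that the first map in the exact sequence
$$0\longrightarrow\omega_T\otimes M^{-1}\longrightarrow
\omega_A\otimes M^{-1}=L\longrightarrow L|_G\longrightarrow 0$$
is injective on $H^1$. Hence the second map is surjective on $H^0$.
\end{proof}

\begin{lem}\label{lem: jumps}
Let $(X,B)$ be a projective lc pair with rational coefficients, and let
$F\geq 0$ be a nonzero $\Qq$-Cartier $\Qq$-divisor. There are rational numbers
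$0=t_0<t_1<\cdots$ and closed subschemes $Z_0\subset Z_1\subset\cdots$ of $X$,
supported in $\Supp F$, with the following properties.
\begin{enumerate}
\item $Z_0$ is the reduced union of the lc centers of $(X,B)$ contained in
$\Supp F$.
\item Each positive Cartier multiple of $F$ is a subscheme of $Z_i$ for
$i\gg 0$.
\item If $i\geq 1$ and $L$ is a line bundle on $Z_i$ with
$L\sim_{\Qq}(K_X+B+t_iF)|_{Z_i}$, then
$H^0(Z_i,L)\to H^0(Z_{i-1},L|_{Z_{i-1}})$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} We define $t_i$ and $Z_i$ and check (1) and (2).

Let $g\colon W\to X$ be a log resolution of $(X,B+F)$. Write
$K_W+\Gamma=g^*(K_X+B)$ and $P:=g^*F$. Let $\Lambda$ be the sum of the
components of $\Gamma$ of coefficient $1$ which are not components of $P$. By
the snc condition,
\begin{equation}\label{eq: strata}
\text{no stratum of }(W,\Lambda)\text{ lies in }\Supp P=g^{-1}(\Supp F).
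\end{equation}
Let $t_1<t_2<\cdots$ be the numbers $t>0$ for which some component of $P$ has
an integer coefficient in $\Gamma+tP$. They are rational and tend to infinity.
For $i\geq 0$ write
$$\lfloor\Gamma-\Lambda+t_iP\rfloor=A_i-E_i,\qquad
C_i:=\Lambda+\{\Gamma+t_iP\},$$
where $A_i,E_i\geq 0$ have no common component. Then $E_i$ is
$g$-exceptional, $\Supp A_i\subset\Supp P$, the $A_i$ increase with $i$, and
$C_i$ is a boundary with $\lfloor C_i\rfloor=\Lambda$. Moreover,
\begin{equation}\label{eq: crepant}
K_W+A_i+C_i=g^*(K_X+B+t_iF)+E_i.
\end{equation}
Let $Z_i$ be the scheme-theoretic image of $A_i$. Its ideal is
$g_*\Oo_W(-A_i)=g_*\Oo_W(E_i-A_i)$.

The divisor $A_0$ is reduced, and $A_0+\Lambda$ is the coefficient one part of
$\Gamma$. The lc centers of $(X,B)$ are the images of the proper strata of
$(W,A_0+\Lambda)$, so (1) follows from \eqref{eq: strata}. For any fixed $k$ we
have $A_i\geq kP$ when $i\gg 0$, which gives (2).

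\medskip

\noindent\textbf{Step 2.} Let $1_{E_i}$ be the canonical section of
$\Oo_W(E_i)$. We show that
\begin{equation}\label{eq: descent}
\Oo_{Z_i}\longrightarrow g_*\Oo_{A_i}(E_i),\qquad
\varphi\longmapsto g^*\varphi\cdot 1_{E_i},
\end{equation}
is an isomorphism. Since $g_*\Oo_W(E_i)=\Oo_X$, there is an exact sequence
$$0\to g_*\Oo_W(E_i-A_i)\to\Oo_X\to g_*\Oo_{A_i}(E_i)
\xrightarrow{\ \delta\ }R^1g_*\Oo_W(E_i-A_i).$$
By \eqref{eq: crepant}, $E_i-A_i-(K_W+C_i)$ is a pullback from $X$. The image
of $\delta$ is supported in $\Supp F$, so it is zero by Theorem \ref{thm: tf}
and \eqref{eq: strata}.

\medskip

\noindent\textbf{Step 3.} We prove (3). Put $G:=A_{i-1}$ and
$T:=A_i-A_{i-1}$.

From $t_{i-1}$ to $t_i$, the divisor $\lfloor\Gamma-\Lambda+tP\rfloor$
increases by one along the components of $P$ whose coefficient in
$\Gamma+t_iP$ is an integer, and is otherwise unchanged. So $T$ is reduced and
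has no common component with $C_i$. A component of $G$ lies in $T$ if its
coefficient in $\Gamma+t_iP$ is an integer, and lies in $\Supp C_i$ otherwise.
By \eqref{eq: crepant}, Lemma \ref{lem: snc} therefore applies to $T$, $C_i$,
$G$, and the line bundle $g^*L\otimes\Oo_{A_i}(E_i)$ on $A_i$.

Let $\sigma$ be a section of $L|_{Z_{i-1}}$. The section
$g^*\sigma\cdot 1_{E_i}$ on $A_{i-1}$ extends to $A_i$. By \eqref{eq: descent}
and the projection formula, the extension equals $g^*\tau\cdot 1_{E_i}$ for
some $\tau\in H^0(Z_i,L)$. As $E_i$ and $A_{i-1}$ have no common component,
$1_{E_i}$ is not a zero divisor on $A_{i-1}$, so $g^*\tau=g^*\sigma$ on
$A_{i-1}$. Finally, $\Oo_{Z_{i-1}}\to g_*\Oo_{A_{i-1}}$ is injective, so $\tau$
restricts to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: special}]
We may assume that $D\neq 0$. Let $F$ be the part of $D$ supported on one
connected component of $\Supp D$. It is $\Rr$-Cartier, and it suffices to show
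that each such $F$ is semi-ample.

\medskip

\noindent\textbf{Step 1.} We reduce to the following situation: $(X,B)$ is
$\Qq$-factorial dlt, $B$ and $D$ are rational, $K_X+B\sim_{\Qq}D$, and the
union $S$ of the lc centers contained in $\Supp F$ is a nonzero sum of
components of $\lfloor B\rfloor$.

Let $c\geq 0$ be the lc threshold of $F$ with respect to $(X,B)$. After
replacing $B$, $D$, $F$ by $B+cF$, $D+cF$, $(1+c)F$, some lc center lies in
$\Supp F$. Now pull everything back to the model of Lemma \ref{lem: dlt}. The
support of $F$ stays connected, and $S$ has the required form.

Write $K_X+B=D+\sum r_j\operatorname{div}(\varphi_j)$. This equality, together
with the conditions $D\cdot\gamma=0$ for the curves $\gamma\subset\Supp D$, is
a system of rational affine equations in the $r_j$ and the nonzero coefficients
of $\{B\}$ and $D$. Our solution is thus a convex combination of nearby
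rational solutions. For these, the pair is still dlt, and $\lfloor B\rfloor$,
the lc centers, and $\Supp D$ are unchanged. A convex combination of semi-ample
divisors is semi-ample, so the reduction is complete.

\medskip

\noindent\textbf{Step 2.} Take $t_i$ and $Z_i$ from Lemma \ref{lem: jumps},
and let $Y_i$ be the union of the connected components of the scheme $Z_i$
that meet $S$. We show by induction that $F$ is torsion on $Y_i$.

Since $D-F$ is disjoint from $F$, the divisor $K_X+B-F$ is torsion on every
$Z_i$, and $F$ is numerically trivial on every $Z_i$. We have $Y_0=S$, so the
case $i=0$ is Theorem \ref{thm: gongyo}.

Suppose that $F$ is torsion on $Y_{i-1}$. The kernel of the restriction
$$\Pic^\tau(Z_i)\longrightarrow\Pic^\tau(Y_{i-1})$$
is an algebraic group, so it has finitely many components. Hence its identity
component contains $\Oo_{Z_i}(m(1+t_i)F)$ for sufficiently divisible $m$. A
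connected commutative complex algebraic group is divisible. Taking an $m$-th
root, we obtain a numerically trivial line bundle $L$ on $Z_i$ with
$$L|_{Y_{i-1}}\cong\Oo_{Y_{i-1}},\qquad
L\sim_{\Qq}(1+t_i)F|_{Z_i}\sim_{\Qq}(K_X+B+t_iF)|_{Z_i}.$$
Choose a section of $L|_{Z_{i-1}}$ which is a generator on $Y_{i-1}$ and is
zero on the other connected components. By Lemma \ref{lem: jumps}(3), it
extends to $\tau\in H^0(Z_i,L)$. As $L$ is numerically trivial, on each reduced
irreducible component of $Z_i$ the section $\tau$ vanishes either everywhere or
nowhere. Its zero set is therefore open and closed. This set misses $S$, so
$\tau$ trivializes $L$ on $Y_i$. Since $1+t_i\neq 0$, the divisor $F$ is
torsion on $Y_i$.

\medskip

\noindent\textbf{Step 3.} We deduce that $F$ is semi-ample.

By Step 2, Lemma \ref{lem: jumps}(2), and the connectedness of $\Supp F$, the
divisor $F$ is torsion on each of its positive Cartier multiples. Replace $F$
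by a multiple, so that it is Cartier and $\Oo_X(F)$ is trivial on
$F_{\rm red}$. Fix an integer $k>h^1(X,\Oo_X)$, and let $\mathcal N$ be the
nilradical of $\Oo_{kF}$. Global units on $F_{\rm red}$ are constant, so the
kernel of $\Pic(kF)\to\Pic(F_{\rm red})$ is $H^1(kF,1+\mathcal N)$. The
logarithm identifies this group with the complex vector space
$H^1(kF,\mathcal N)$, which has no torsion. Hence $\Oo_{kF}(F)$ is trivial.

Let $e$ be a generator of $\Oo_{kF}(F)$, and let $s\in H^0(X,\Oo_X(F))$ be the
section defining $F$. In the exact sequence
$$H^0(X,\Oo_X(kF))\longrightarrow H^0(kF,\Oo_{kF}(kF))\longrightarrow
H^1(X,\Oo_X),$$
the $k$ sections $e^js^{k-j}$, $1\leq j\leq k$, have linearly dependent images
on the right. So some combination $\sum_{j=1}^{l}c_je^js^{k-j}$ with
$c_l\neq 0$ lifts to $\varphi\in H^0(X,\Oo_X(kF))$. Then $\varphi/s^{k-l}$ is a
regular section of $\Oo_X(lF)$ whose restriction to $F$ is $c_le^l$. It has no
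common zero with $s^l$, so $|lF|$ is base point free.
\end{proof}

\section{Minimal models}\label{sec: mm}

To apply Theorem \ref{thm: special} to a smooth variety, we need a minimal
model. The following statement is a special case of the result announced in
\cite{OAI26b}. We prove it in full.

\begin{thm}\label{thm: mm}
A smooth projective variety $X$ with $\kappa(X)\geq 0$ and $\nu(X)\leq 1$ has
a $\Qq$-factorial terminal minimal model.
\end{thm}

The proof uses the classical argument for termination of fourfold flips, which
gives the following in any dimension.

\begin{lem}[{cf.\ \cite[Theorem 5-1-15]{KMM87}}]\label{lem: codim2}
In a sequence of $K$-flips $X_i\dashrightarrow X_{i+1}$ of projective
$\Qq$-factorial terminal $d$-folds, the flipping and flipped loci have
codimension $\geq 3$ for $i\gg 0$.
\end{lem}

\begin{proof}
The exceptional divisors over $X_i$ of discrepancy $<1$ all appear on any fixed
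resolution. Their number is therefore finite, and it does not increase with
$i$. Suppose that the flipped locus in $X_{i+1}$ has a component of codimension
two. As $X_{i+1}$ is smooth in codimension two, blowing up this component gives
a divisor of discrepancy $1$. Its discrepancy over $X_i$ is $<1$
\cite[Lemma 3.38]{KM98}, so the number drops. We may thus assume that all
flipped loci have codimension $\geq 3$.

Let $V_i\subset H_{2d-4}(X_i,\Qq)$ be the span of the classes of subvarieties
of codimension two. Let $U$ be the complement of the flipping locus in $X_i$,
which is also the complement of the flipped locus in $X_{i+1}$. Then $V_i$ and
$V_{i+1}$ have the same image in the Borel--Moore homology
$H^{\rm BM}_{2d-4}(U,\Qq)$. The space $V_{i+1}$ maps injectively, because the
flipped locus has real dimension $<2d-4$. Hence $\dim V_{i+1}\leq\dim V_i$. A
codimension two component of the flipping locus has a nonzero class in $V_i$
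which restricts to zero on $U$, so it makes the inequality strict. This can
happen only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mm}]
Choose an ample $\Qq$-divisor $A$ such that $(X,A)$ is klt and $K_X+A$ is nef.
Run a $K_X$-MMP with scaling of $A$, with models $X_i$, transforms $A_i$ of
$A$, and scaling numbers $\lambda_i\in\Qq$. Suppose that it does not terminate.
Then $\lambda_i>0$ and $\lambda_i\to 0$ \cite[Corollary 1.4.2]{BCHM10}. Each
$K_{X_i}+\lambda_iA_i$ is nef and big, hence semi-ample by the base point free
theorem.

By Lemma \ref{lem: codim2}, there is a model $Y=X_{i_0}$ such that, for each
$i\geq i_0$, the map $Y\dashrightarrow X_i$ is an isomorphism outside subsets
of codimension $\geq 3$. So the stable base locus of $K_Y+\lambda_iA_{i_0}$ has
codimension $\geq 3$. Choose a very ample divisor $H$ on $Y$ with $H-A_{i_0}$
ample. As $\lambda_i\to 0$, for every rational $\epsilon>0$ the stable base
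locus $\mathbf B_\epsilon$ of $K_Y+\epsilon H$ has codimension $\geq 3$. In
particular, the restriction of $K_Y$ to any prime divisor is pseudo-effective.

Let $\Sigma$ be the intersection of $d-2$ very general members of $|H|$. It is
a smooth surface which misses the singular locus of $Y$ and every
$\mathbf B_\epsilon$. Thus $K_Y|_\Sigma$ is nef. We claim that
$(K_Y|_\Sigma)^2=0$.

Let $m\geq 2$ be such that $mK_Y$ is Cartier. Let $l\Delta$ be a general member
of $|l((m-1)K_Y+H)|$, with $l$ large and divisible. The multiplier ideal
$\mathcal J:=\mathcal J(Y,\Delta)$ is trivial near $\Sigma$, and Nadel
vanishing \cite[Theorem 9.4.17]{Laz04} gives
$$H^q(Y,\mathcal J\otimes\Oo_Y(mK_Y+jH))=0\qquad(q>0,\ j\geq 2).$$
Tensor the Koszul resolution of $\Oo_\Sigma$ with
$\mathcal J\otimes\Oo_Y(mK_Y+dH)$. It remains exact, since $\mathcal J$ is
trivial near $\Sigma$ and the complex is locally split exact away from
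$\Sigma$. Its terms are direct sums of the above sheaves with $2\leq j\leq d$.
Hence every section of $(mK_Y+dH)|_\Sigma$ lifts to $Y$, and
$$h^0(Y,mK_Y+dH)\geq h^0(\Sigma,(mK_Y+dH)|_\Sigma).$$
If $(K_Y|_\Sigma)^2>0$, the right side grows quadratically in $m$, contrary to
$\kappa_\sigma(K_Y)=\nu(X)\leq 1$. This proves the claim.

Thus $K_Y^2\cdot H^{d-2}=0$. Since $\kappa(X)\geq 0$, we have
$K_Y\sim_{\Qq}D\geq 0$ for some $D$, and Lemma \ref{lem: num} shows that $K_Y$
is nef. So the MMP stops at $Y$, a contradiction.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: nef}]
Write $K_X+B\sim_{\Rr}D\geq 0$. As $D$ is nef and $\kappa_\sigma(D)\leq 1$, we
have $D^2\cdot H^{d-2}=0$ for $H$ ample. Apply Lemma \ref{lem: num} and then
Theorem \ref{thm: special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Theorem \ref{thm: mm} gives a minimal model $Y$, and $K_Y$ is semi-ample by
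Theorem \ref{thm: nef}. Hence
$\kappa(X)=\kappa(K_Y)=\kappa_\sigma(K_Y)=\nu(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: nv}]
If $K_X$ is not pseudo-effective, then $X$ has a Mori fiber space
\cite[Corollary 1.3.3]{BCHM10}. Otherwise, apply the hypothesis to the product
of $X$ with an abelian variety of dimension $d-\dim X$. This gives
$\kappa(X)\geq 0$, and Theorem \ref{thm: main} applies.
\end{proof}

Only Theorem \ref{thm: lc} remains. For it we use the positive part $P_\sigma$
of the Nakayama--Zariski decomposition on a smooth projective variety
\cite[Chapter III]{Nak04}. Its restriction to any prime divisor is
pseudo-effective, and $0\leq D_1\leq D_2$ implies
$0\leq P_\sigma(D_1)\leq P_\sigma(D_2)\leq D_2$. We also use the following
criterion.

\begin{thm}[{\cite[Theorem 1.1]{BH14}, \cite[Theorem 1.7]{HH20}}]\label{thm: bh}
A projective lc pair $(X,B)$ with $K_X+B$ pseudo-effective has a minimal model
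if and only if $P_\sigma(f^*(K_X+B))$ is nef for some resolution $f$ of $X$.
\end{thm}

In the easy ``only if'' direction, the positive part is the pullback of the log
canonical divisor of the minimal model to a common resolution.

\begin{proof}[Proof of Theorem \ref{thm: lc}]
By Theorem \ref{thm: nef}, it is enough to find a minimal model. Write
$K_X+B\sim_{\Rr}D\geq 0$, let $g\colon W\to X$ be a log resolution of
$(X,B+D)$, and write $K_W+\Gamma=g^*(K_X+B)$. Define $B_W$ by raising to $1$
the coefficients of $\Gamma$ along all $g$-exceptional divisors and all
components of $g^*D$. Then $(W,B_W)$ is dlt and
$$K_W+B_W\sim_{\Rr}D_W:=g^*D+B_W-\Gamma,\qquad
\Supp D_W\subset\lfloor B_W\rfloor.$$
Also $g^*D\leq D_W\leq ag^*D+E$ for some $a>0$ and some $g$-exceptional
$E\geq 0$, so $\kappa_\sigma(D_W)\leq 1$.

Each step of a $(K_W+B_W)$-MMP contracts a curve in the transform of
$\Supp D_W$. So the MMP given by Conjecture \ref{conj: st} terminates. By
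Theorem \ref{thm: bh}, $Q:=P_\sigma(p^*D_W)$ is nef for some resolution
$p\colon W'\to W$. We have $\kappa_\sigma(Q)\leq 1$ because $Q\leq p^*D_W$. Put
$R:=P_\sigma(p^*g^*D)$, so that $0\leq R\leq Q$. Both $R$ and $Q$ are
pseudo-effective on each component of $Q-R$. Hence, for $H$ ample on $W'$,
$$R^2\cdot H^{d-2}\leq R\cdot Q\cdot H^{d-2}\leq Q^2\cdot H^{d-2}=0.$$
By Lemma \ref{lem: num}, $R$ is nef. By Theorem \ref{thm: bh}, $(X,B)$ has a
minimal model.
\end{proof}

\section{Further discussions}

\begin{rem}[Comparison with the proof of Liu and Xu]
Both proofs rely on \cite{BCHM10} and on Gongyo's theorem. Section
\ref{sec: special} replaces \cite[Theorem 3.1]{LX25} together with the
reductions \cite[Lemmas 4.4--4.7]{LX25} that lead to it. As a result, the
induction on the dimension, the canonical bundle formula, and log abundance for
threefolds no longer appear. Neither do the covering and deformation lemmas
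\cite[11.3.6, 11.3.7]{Kol+92}, or the Du Bois property of general semi-log
canonical singularities. For smooth varieties, Lemma \ref{lem: codim2} takes
the place of special termination and of the results needed to verify it. The
further statements \cite[Theorems 5.1, 5.4, and 6.6]{LX25} are derived there
from \cite[Theorem 4.1]{LX25}, which is our Theorem \ref{thm: lc}. We do not
repeat those derivations.
\end{rem}

\begin{rem}[Sources of the argument]\label{rem: credit}
The plan of moving a divisor by applying Hodge theory to its infinitesimal
neighborhoods is due to Miyaoka and Kawamata \cite{Miy88,Kaw92}; see also
\cite[Chapter 11]{Kol+92} and \cite{LX25}. The study of a normal bundle on
successive neighborhoods also appears in Ueda's work \cite{Ued83}. Lemma
\ref{lem: snc} adapts the proof of the injectivity theorems of Koll\'ar,
Esnault--Viehweg, Ambro, and Fujino (see \cite{EV92,Fuj17}) to a non-reduced
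divisor. Extension from subschemes defined by multiplier ideals is studied in
\cite{CDM17}, for line bundles on the ambient manifold. The last paragraph of
the proof of Theorem \ref{thm: special} parallels the Mumford--Totaro moving
criterion, as presented in \cite[Lemma 3.3]{Du26}. Section \ref{sec: mm}
combines Shokurov's difficulty, the cycle count of \cite{KMM87}, and a lifting
argument of the kind used in \cite[Chapter V]{Nak04}. The enlargement of the
boundary in the proof of Theorem \ref{thm: lc} is standard, and is also the
first step in \cite[Section 4]{LX25}.

Among the recent preprints, \cite{OAI26b} announces Theorem \ref{thm: mm} for
$\nu=1$ without assuming $\kappa\geq 0$. The closest result to Theorem
\ref{thm: special} is that of \cite{OAI26c}. It asserts, in any numerical
dimension, that a $\Qq$-factorial dlt adjoint divisor has positive Iitaka
dimension if a nonzero effective multiple is supported on the reduced boundary
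and is semi-ample on its reduced support. In view of these works and
\cite{OAI26a,HJL26}, we claim no priority for the statements proved here. The
contribution is the proof in Section \ref{sec: special}, and specifically the
combination of Lemma \ref{lem: jumps} with the choice of a new root $L$ at each
jumping number.
\end{rem}

\end{document}
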